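\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{Templates for Matroids Representable over Two Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest simple rank-$r$ matroids representable over both $\GF(q)$ and a field of another characteristic. We show that, for large $r$, the maximum size is attained by a template consisting of a group and a finite set of points. This does not use the Matroid Minors Structure Theorem. By reducing templates to minimal ones, we find the exact maximum when $q$ is $4$ or $5$, and whenever the two fields share sufficiently many roots of unity. In particular, Archer's conjecture on golden-mean matroids holds unconditionally in all sufficiently large ranks.
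\end{abstract}

\maketitle

\section{Introduction}

Geelen, Nelson, and Walsh~\cite{gnw} bounded the size of a simple matroid representable over two fields of different characteristic. Their bound is sharp up to a linear error term. This paper is concerned with the exact value, a problem that goes back to Kung~\cite{kung}.

Throughout, $\F=\GF(q)$ has characteristic $p$, and $\F'$ is a field, finite or not, whose characteristic is not $p$. Let $\M$ be the class of matroids representable over both, and let $h(r)$ be the greatest size of a simple member of $\M$ of rank at most $r$. Let $\alpha$ be the greatest order of a group that embeds in both $\F^\times$ and $\F'^\times$, and put $j=(q-1)/\alpha$. The symbol $\approx$ means equality for all sufficiently large $r$.

\begin{theorem}[\cite{gnw}]\label{gnw}
If $\F'$ is finite, then $h(r)=\alpha\binom r2+O(r)$. If $j=1$, then $h(r)\approx\alpha\binom r2+r$.
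\end{theorem}

An example shows that a linear term is needed when $j>1$. Let $u,f_1,\dots,f_{r-1}$ be a basis of $\F^r$, let $\Gamma\le\F^\times$ have order $\alpha$, and take the vectors
\[
u,\qquad f_a-xu\quad(x\in\F),\qquad f_a-\gamma f_b\quad(a<b,\ \gamma\in\Gamma).
\]
If $|\F'|\ge q$, their matroid belongs to $\M$, as we will see in Section~\ref{growth}. Its size is
\[
g(r)=\alpha\binom{r-1}{2}+q(r-1)+1.
\]
This is known to be optimal in large rank when $q\le3$; see \cite{gnw,ovw}. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $|\F'|\ge q$, and that either $q\in\{4,5\}$ or $q>16j^8$. Then $h(r)\approx g(r)$.
\end{theorem}

A matroid is \emph{golden-mean} if it is representable over $\GF(4)$ and $\GF(5)$. Archer~\cite{archer} conjectured in 2005 that the maximum size of a simple golden-mean matroid of rank $r\ge4$ is $\binom{r+3}2-5$. Welsh~\cite{welsh} proved this bound for certain subclasses. Grace~\cite{grace} derived it for large $r$, with computer assistance, from structural hypotheses of Geelen, Gerards, and Whittle~\cite{ggw} whose proof has not been published. Our proof needs neither those hypotheses nor a computer.

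\begin{corollary}\label{cor}
For large $r$, the greatest size of a simple rank-$r$ matroid is
\begin{itemize}
\item[(1)] $\binom{r+3}2-5$ among golden-mean matroids;
\item[(2)] $r^2+2r-2$ among matroids representable over $\GF(5)$ and $\GF(7)$, or over $\GF(5)$ and $\mathbb R$;
\item[(3)] $\binom{r+4}2-9$ among matroids representable over $\GF(5)$ and $\GF(8)$.
\end{itemize}
\end{corollary}

As far as we know, (2), (3), and the cases of Theorem~\ref{main} with $q>16j^8$ and $j>1$ were not known even conditionally. For an arbitrary pair of fields, we reduce the problem to a finite one. Templates are defined in Section~\ref{prelim}.

\begin{theorem}\label{general}
There is a template $\Phi$, whose group has order $\alpha$, such that $h(r)$ is attained by one of the matroids $M_n(\Phi)$ for all large $r$. There is an algorithm that finds $\Phi$ from $\F$ and $\F'$ when $\F'$ is finite.
\end{theorem}

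We obtain no explicit bound on the rank, so Archer's conjecture remains open for finitely many ranks. We also do not know whether $h(r)\approx g(r)$ for every pair with $|\F'|\ge q$.

The method comes from Grace and van Zwam's work on binary matroids~\cite{gvz}. One describes the relevant matroids by templates, deletes and contracts columns of a template until a minimal one remains, and tests that against the class. Their templates are supplied by the hypotheses of~\cite{ggw}, whereas we construct ours from a spanning clique. To reach a spanning clique we use two theorems of Geelen and Nelson~\cite{gn}, and our treatment of the long lines through a point builds on \cite{gn,gnw,pswx}.

Section~\ref{prelim} collects definitions and quoted results. In Section~\ref{reducing} we show that the growth rate is given by a template. Section~\ref{growth} proves Theorem~\ref{general} and treats the case $q>16j^8$, and Section~\ref{small} treats $q\in\{4,5\}$.

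\section{Preliminaries}\label{prelim}

Our terminology is that of Oxley~\cite{oxley}. We write $\varepsilon(M)$ for the number of points of $M$, and we identify a set of vectors with the simplification of its matroid. A \emph{clique} is a matroid isomorphic to some $M(K_n)$. A \emph{spike} with \emph{tip} $e$ is a union of $t\ge3$ triangles through $e$, its \emph{legs}, whose images after contracting $e$ form a $t$-point circuit. It has rank $t$.

The class $\M$ contains all graphic matroids, but neither $U_{2,q+2}$ nor any projective plane. By the Growth Rate Theorem~\cite{gkw}, it is quadratically dense, and its members have arbitrarily large clique minors once $\varepsilon(M)/r(M)$ is large. The following is \cite[Theorem 6.1]{gn}, stated for $\M$.

\begin{theorem}\label{gn1}
Let $f$ be a real quadratic polynomial with positive leading coefficient, and suppose that $h(r)>f(r)$ for infinitely many $r$. For every $s$, there is $M\in\M$ of rank $r\ge s$ with $\varepsilon(M)>f(r)$ such that either
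\begin{itemize}
\item[(1)] $M$ has a spanning clique restriction, or
\item[(2)] $M$ is vertically $s$-connected and has $s$ independent elements $e$ satisfying $\varepsilon(M)-\varepsilon(M/e)>f(r)-f(r-1)$.
\end{itemize}
\end{theorem}

Let $N$ be a rank-$n$ clique minor of $M$. For $X\subseteq E(M)$, let $\kappa_M(X)$ be the minimum of $\lambda_M(X')$ over the sets $X'\supseteq X$ for which $X'\cap E(N)$ does not span $N$, or $\infty$ if there is no such set. When this number is small compared with $n$, it is the rank of $X$ in the tangle induced by $N$. The next result is the tangle lemma of \cite[Section 7]{gn}.

\begin{theorem}\label{gn2}
Let $n$ be sufficiently large in terms of $m$. If $M\in\M$ and $\kappa_M(X)\le m$, then $M$ has a minor $M'$ whose ground set is the disjoint union of $X$ and a rank-$m$ clique, with $M'|X=M|X$ and $\lambda_{M'}(X)=\kappa_M(X)$.
\end{theorem}

The complement of a nonspanning set in a clique is spanning. Hence $r_N(X'\cap E(N))\le\lambda_M(X')$ for the sets $X'$ above, and the following facts are easily checked.
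\begin{itemize}
\item[(K1)] We have $\kappa_M(X)\le r(X)$ and $\kappa_M(X_1\cup X_2)\le\kappa_M(X_1)+\kappa_M(X_2)$, provided that the right-hand side is less than $n$.
\item[(K2)] If $N$ is a minor of $M/c$, then $\kappa_M(X)\le\kappa_{M/c}(X-c)+1$.
\item[(K3)] If $M$ is vertically $s$-connected, then $\kappa_M(X)\ge\min(r(X),s-1,n)$.
\end{itemize}
Combining (K1) and (K3) with Theorem~\ref{gn2} gives the following.

\begin{corollary}\label{link}
Let $M\in\M$ be vertically $(m+1)$-connected, with a clique minor that is sufficiently large in terms of $m$. If $r(X)\le m$, then $M$ has a minor $M'$ with a spanning rank-$m$ clique and with $M'|X=M|X$.
\end{corollary}

\begin{definition}
A \emph{template} is a triple $\Phi=(\Gamma,Y,Z)$ such that $\Gamma\le\F^\times$, the set $Y$ is a $\Gamma$-invariant spanning subset of a finite-dimensional $\F$-space $U$ with $0\in Y$, and $Y-Y\subseteq Z\subseteq U$. Let $f_1,\dots,f_n$ be the standard basis of $\F^n$. The matroid $M_n(\Phi)$ consists of the following vectors of $U\oplus\F^n$:
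\[
z\quad(z\in Z),\qquad f_a-y\quad(y\in Y),\qquad f_a-\gamma f_b\quad(a<b,\ \gamma\in\Gamma).
\]
We call $\Phi$ \emph{admissible} if $M_n(\Phi)\in\M$ for every $n$.
\end{definition}

The sets $Y$ and $Z$ play the parts of $Y_1$ and $Y_0$ in~\cite{gvz}. Let $d=\dim U$. An \emph{orbit} will always mean a nonzero $\Gamma$-orbit. If $Y$ has $m$ orbits, its \emph{nullity} is $\nu=m-d$. The matroid $M_n(\Phi)$ has rank $r=d+n$, has a spanning clique, and has size
\[
f_\Phi(r)=|\Gamma|\binom{r-d}2+|Y|(r-d)+\varepsilon(Z).
\]
Thus $f_\Phi(d)=\varepsilon(Z)$ and
\begin{equation}\label{diff}
f_\Phi(r)-f_\Phi(r-1)=|\Gamma|(r+\nu-1)+1.
\end{equation}

\begin{lemma}\label{local}
Let $e$ be an element of $M_n(\Phi)$.
\begin{itemize}
\item[(1)] Every spike with tip $e$ has rank at most $2d+4$.
\item[(2)] If $e\notin U$ and $\mathcal L$ is a set of lines through $e$ whose union has rank $\rho+1$, then $\sum_{L\in\mathcal L}(|L|-2)\le|\Gamma|(\rho+\nu)$.
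\end{itemize}
\end{lemma}

\begin{proof}
For (1), let $U'$ be spanned by $U$ and the at most two vectors $f_a$ occurring in $e$. The two other points of a leg are proportional modulo $U'$, so each is congruent to a multiple of a single $f_c$. Modulo $U'$, the legs therefore form a direct sum of loops and parallel classes. This matroid has no coloops and has nullity at most $d+2$, since it is obtained from a circuit by factoring out a space of dimension at most $d+1$. So it has at most $2d+4$ elements.

For (2), suppose that $f_a$ occurs in $e$, and let $P=Y\cup\bigcup_{b\ne a}\Gamma f_b$. The points involving $f_a$ are the $f_a-z$ with $z\in P$; say $e=f_a-y$. Each line through $e$ has at most one point not of this form. Hence the sum is at most $|P\cap(y+W)|-1$ for some subspace $W$ of dimension at most $\rho$. A subspace of dimension $w$ contains at most $w+\nu$ orbits of $P$. If $y\in W$, the bound follows. Otherwise each orbit meets $y+W$ at most once, so $|P\cap(y+W)|\le\rho+1+\nu$.
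\end{proof}

\section{Reducing to a Template}\label{reducing}

Cliques are uniquely representable over every field. So a member of $\M$ with a spanning clique is represented by vectors of $\F^V$ with coordinate sum zero, among them all the $e_a-e_b$ with $a,b\in V$. The same holds over $\F'$. We call these vectors \emph{columns}, and we do not distinguish between nonzero multiples of a column. Contracting $e_a-e_b$ identifies the vertices $a$ and $b$ and adds the corresponding entries of each column.

\begin{lemma}\label{support}
Every column has at most $\sigma=p(q-1)$ nonzero entries.
\end{lemma}

\begin{proof}
Let $v$ be a column and let $v'$ be the corresponding column over $\F'$. For $A\subseteq V$, the support of $v$ lies in $A$ exactly when the edges inside $A$ span $v$. The entries of $v$ on $A$ sum to zero exactly when the edges inside $A$ and inside $V-A$ together span $v$. Hence $v$ and $v'$ have the same support and the same zero-sum sets. If $p+1$ nonzero entries of $v$ were equal, then any $p$ of the corresponding entries of $v'$ would sum to zero. Those entries would then be equal, giving $p=0$ in $\F'$.
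\end{proof}

\begin{lemma}\label{sequence}
Let $M_1,M_2,\dots$ be simple members of $\M$ with spanning cliques and with ranks tending to infinity. There is an admissible template $\Phi$ such that infinitely many $M_i$ are spanning restrictions of matroids $M_n(\Phi)$.
\end{lemma}

\begin{proof}
Let $V_i$ be the vertex set of the clique in $M_i$, and let $X$ be a finite set contained in every $V_i$. The \emph{type over $X$} of a vector consists of its restriction to $X$ and the multiset of its nonzero entries outside $X$. The number of those entries is its \emph{arity}. A type of positive arity is \emph{persistent} if the greatest number of columns of $M_i$ of that type, with pairwise disjoint supports outside $X$, tends to infinity.

Start with $|X|=1$ and perform the following step $\sigma$ times. Pass to a subsequence in which this greatest number is bounded for each nonpersistent type of positive arity. Mark all columns of persistent type. For every other type of positive arity, choose a maximal disjoint family of columns and add their supports to $X$. After passing to a subsequence and renaming vertices, $X$ is again independent of $i$.

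Each step lowers the arity of every unmarked column of positive arity. So at the end all unmarked columns are supported in $X$. We may assume that the set $Z_0$ of columns supported in $X$ is independent of $i$.

Call a set $\mathcal T$ of types over $X$ of positive arity \emph{available} if, for every $n$, the set $Z_0$ together with all vectors on $X\cup\{1,\dots,n\}$ of type in $\mathcal T$ is a member of $\M$. The types of positive arity occurring in the $M_i$ form an available set. Indeed, each required vector $w$ has a persistent type over some $X'\subseteq X$. For large $i$, we can choose a column of $M_i$ of that type for every $w$, so that their supports outside $X'$ avoid each other, $X$, and $n$ reserved vertices. Identifying vertices turns the chosen columns into the required ones.

By Lemma~\ref{support}, we can extend this set to a maximal available set $\mathcal T$. Maximality gives two closure properties.
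\begin{itemize}
\item Identifying two vertices outside $X$ in a vector of type in $\mathcal T$ gives another such vector.
\item Let $v$ and $w$ have types in $\mathcal T$, and suppose that their supports meet outside $X$ in a single vertex $a$. Then the combination of $v$ and $w$ that vanishes at $a$ has type in $\mathcal T$.
\end{itemize}
For the second, use a new vertex $a$ for each required vector and contract the corresponding $w$. This does not affect the other columns. In both statements, a resulting vector of arity zero can instead be added to $Z_0$.

A type of greatest arity $t\ge3$ would now give one of arity $2t-2>t$. So all arities are $1$ or $2$. Let $A$ be the affine space of vectors of $\F^X$ with coordinate sum $1$. The types of arity $2$ have the form $e_a-\gamma e_b-u$. The associated maps $x\mapsto\gamma x+u$ of $A$ are closed under composition, so they form a group $G$. The types of arity $1$ have the form $e_a-y$, where $y$ ranges over a $G$-invariant set $Y^*\subseteq A$ that contains $e_x$ for each $x\in X$.

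Suppose that $G$ contains the translation by $u\ne0$. Then $\M$ contains the matroid with columns $u$, $e_a-e_b$, and $e_a-e_b-u$, for distinct $a,b\le p^2$. Over $\F'$, the last of these becomes $e_a-e_b-t_{ab}u'$ with $t_{ab}\ne0$. Collinearity with the edges of the clique gives $t_{ab}=t_{ac}$ and $t_{ab}=t_{cb}$, so all $t_{ab}$ are equal. The columns $e_a-e_b-u$ around a directed cycle of length $p^2$ are dependent over $\F$. This forces $p^2=0$ in $\F'$, a contradiction.

Hence $G$ is isomorphic to its group $\Gamma\le\F^\times$ of multipliers. It is cyclic, so it fixes a point $o\in A$. We may take $o\in Y^*$: if $\gamma\ne1$, then identifying $a$ and $b$ in $e_a-\gamma e_b-u$ gives a multiple of $e_a-o$. Put $f_a=e_a-o$, $Y=Y^*-o$, and $Z=Z_0\cup(Y-Y)$. Then $\Phi=(\Gamma,Y,Z)$ is the required template.
\end{proof}

The next two lemmas prepare for outcome (2) of Theorem~\ref{gn1}.

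\begin{lemma}\label{spike}
There is an integer $t$ such that no vertically $s$-connected member of $\M$ with a rank-$s$ clique minor has a spike restriction of rank at least $t$, provided that $s$ is sufficiently large.
\end{lemma}

\begin{proof}
By Lemmas~\ref{local}(1) and~\ref{sequence}, there is $t\ge3$ such that no member of $\M$ with a spanning clique has a spike of rank at least $t$. Let $n>2t$ be large enough for Theorem~\ref{gn2} with $m=2t$.

Suppose that $M$ is a counterexample, with a spike $S$ whose tip is $e$. By Corollary~\ref{link}, there is an independent set $C$ with $e\notin\cl(C)$ such that $M/C$ has a spanning rank-$n$ clique $N$. Define $\kappa$ with respect to $N$. By (K3), $\kappa_M(S)\ge t$. Choose $C_0\subseteq C$ maximal so that $M_0=M/C_0$ has a spike $S_0$ with tip $e$ and $\kappa_{M_0}(S_0)\ge t$. By (K1) and the choice of $t$, there is some $c\in C-C_0$.

In $M_0/\{c,e\}$, the legs of $S_0$ form a matroid with no coloops and with nullity at most $2$. Such a matroid is a union of at most two circuits. So in $M_0/c$, the set $S_0-c$ is covered by at most two sets, each of which is a spike with tip $e$ or has rank at most $2$. Maximality, (K1), and (K2) give $\kappa_{M_0}(S_0)<2t$.

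Theorem~\ref{gn2} now gives a minor consisting of $S_0$ and a clique $R$, with $\lambda(S_0)\ge t$. If an element of $S_0-e$ is not spanned by $R$, contract it and delete the other non-tip element of its leg. This preserves $R$ and $\lambda(S_0)$, and leaves a smaller spike. Repeating this, we reach a spike of rank at least $t$ spanned by $R$, a contradiction.
\end{proof}

\begin{lemma}\label{certificate}
For all integers $t,k,\rho\ge0$, there is an integer $b$ with the following property. Let $K$ be a simple $\F$-representable matroid whose circuits have fewer than $t$ elements, with positive integer weights $w$. Put $\psi(X)=w(X)-\alpha r(X)$. If some set $X$ satisfies $r(X)\ge\rho$ and $\psi(X)>\alpha k$, then one with $|X|\le b$ does.
\end{lemma}

\begin{proof}
Take $X$ minimal, and let $l=q^\rho+\alpha(t^2+k)+2$. By a lemma of Seymour (see~\cite{doo}), contracting a largest circuit of a connected matroid leaves only smaller circuits. Apply this repeatedly to a largest component. If $X$ is large enough, we obtain $T\subseteq X$ with $|T|\le t^2$ such that $(K|X)/T$ has at least $l$ components $X_1,X_2,\dots$.

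Put $\psi_i=w(X_i)-\alpha r_{K/T}(X_i)$. Then $\psi(X)=\psi(T)+\sum_i\psi_i$ and $\psi(X-X_i)=\psi(X)-\psi_i$. Each $X-X_i$ has rank at least $\rho$, so minimality gives $\psi(X-X_i)\le\alpha k$. Hence every $\psi_i\ge1$. But then $\psi(X-X_1)\ge l-1-\alpha t^2>\alpha k$, a contradiction.
\end{proof}

\begin{theorem}\label{reduction}
There is an admissible template $\Phi=(\Gamma,Y,Y-Y)$ with $|\Gamma|=\alpha$ and $h\approx f_\Phi$.
\end{theorem}

\begin{proof}
The vectors $f_a$ and $f_a-\gamma f_b$ form a Dowling geometry. In rank at least $3$, it is representable over $\F'$ exactly when $\Gamma$ embeds in $\F'^\times$~\cite{dowling}. So $\alpha$ is the greatest value of $|\Gamma|$ in an admissible template.

The admissible templates with $|\Gamma|=\alpha$ have bounded nullity. Otherwise \eqref{diff} gives members $M_i$ of $\M$ with spanning cliques and ranks $r_i\to\infty$ such that $\varepsilon(M_i)\ge\alpha\binom{r_i}2+ir_i$, contrary to Lemma~\ref{sequence}. Let $k$ be the greatest such nullity.

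Suppose that $|\Gamma|=\alpha$ and $\nu=k$. Contracting a nonzero $z\in Z$ gives an admissible template in $U/\langle z\rangle$. If $z$ is not parallel to a difference of two points of $Y$, then this template has nullity $k+1$. So we may take $Z=Y-Y$, and then $f_\Phi(r)\le\alpha\binom{r+k}2+r+k$. By \eqref{diff}, the polynomials of these templates differ by integers, so one of them, $f$, is greatest. It follows that $f_\Psi(r)\le f(r)$ for every admissible $\Psi$ and all $r$ sufficiently large in terms of $\Psi$.

Clearly $h(r)\ge f(r)$ for large $r$. Suppose that $h(r)>f(r)$ infinitely often. By Lemma~\ref{sequence}, outcome (1) of Theorem~\ref{gn1} occurs only in bounded rank. Fix $i$, let $s$ be large in terms of $i$, and let $M$ be a simple matroid of rank $r$ satisfying outcome (2). Let $e$ be one of its $s$ specified elements.

The lines through $e$ with at least three points form a simple restriction $K$ of $M/e$. Give each such line $L$ the weight $|L|-2$. Since $\varepsilon(M)-\varepsilon(M/e)=1+w(K)$, equation \eqref{diff} gives
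\[
w(K)>\alpha(r-1+k)\ge\alpha(r(K)+k).
\]
In particular, $r(K)\ge i$. Circuits of $K$ yield spikes, so they have bounded size by Lemma~\ref{spike}. By Lemma~\ref{certificate}, there is a set $\mathcal L_e$ of lines through $e$, whose size is bounded in terms of $i$ and whose union has some rank $\rho_e+1>i$, such that
\begin{equation}\label{heavy}
\sum_{L\in\mathcal L_e}(|L|-2)>\alpha(\rho_e+k).
\end{equation}

Do this for $i$ of the specified elements, and apply Corollary~\ref{link} to the union of all the chosen lines. We obtain a simple $N_i\in\M$ with a spanning clique and with $i$ independent elements satisfying \eqref{heavy}. Apply Lemma~\ref{sequence} to the $N_i$, obtaining a single admissible template with group $\Gamma$, space $U$, and nullity $\nu$. When $i>\dim U$, one of the $i$ elements lies outside $U$. Lemma~\ref{local}(2) then gives $\alpha(\rho+k)<|\Gamma|(\rho+\nu)$ for arbitrarily large $\rho$. This contradicts the choice of $\alpha$ and $k$.
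\end{proof}

\section{Growth Rates}\label{growth}

From now on $|\Gamma|=\alpha$ and $Z=Y-Y$, and we refer to a template by its set $Y$. The \emph{directions} of $Y$ are the points of the matroid $Y-Y$.

\begin{definition}
A \emph{twin} of $Y$ consists of an embedding $\gamma\mapsto\gamma'$ of $\Gamma$ in $\F'^\times$ and an injection $y\mapsto y'$ of $Y$ into an $\F'$-space, with $0'=0$ and $(\gamma y)'=\gamma'y'$, such that differences $y_1-z_1,\dots,y_s-z_s$ are dependent if and only if $y_1'-z_1',\dots,y_s'-z_s'$ are.
\end{definition}

A twin preserves affine dependence and parallelism. The property of having a twin survives deleting an orbit and \emph{contracting} a difference, that is, passing to the quotient by its span. These are our reductions.

\begin{lemma}\label{twin}
A template is admissible if and only if it has a twin.
\end{lemma}

\begin{proof}
Take a representation of $M_3(\Phi)$ over $\F'$, scaled so that $f_a-f_b$ becomes $f_a'-f_b'$. The collinear triples $f_a-\gamma f_b$, $f_b-\delta f_c$, $f_a-\gamma\delta f_c$ show that $f_a-\gamma f_b$ becomes $f_a'-\gamma'f_b'$ for an embedding $\gamma\mapsto\gamma'$.

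Let $U'$ be the span of the images of $Z$. The point $f_a-y$ becomes $f_a'-y_a'$ for some $y_a'\in U'$. The collinear triples $f_a-\gamma y$, $f_b-y$, $f_a-\gamma f_b$ show that $y'=y_a'$ is independent of $a$ and that $(\gamma y)'=\gamma'y'$. Finally, $y-z$ is the point of $U$ on the line through $f_1-y$ and $f_1-z$, so it becomes $y'-z'$.

Conversely, let $Y$ have $m$ orbits and a twin. Then $M_n(\Phi)$ is the image of the Dowling geometry $Q$ in $\F^{m+n}$ under a linear map whose kernel lies in $\F^m$. The elements in $\F^m$ form a modular flat $Q_0$. So the image of a flat $S$ of $Q$ has rank $r_Q(S)-r_Q(S\cap Q_0)$ plus the rank of the image of $S\cap Q_0$. The same formula holds for the twin, which therefore represents $M_n(\Phi)$ over $\F'$.
\end{proof}

When $|\F'|\ge q$, the template $Y=\F$ has a twin, consisting of $0$ and any $j$ cosets of $\Gamma'$. This is the example from the introduction. It has nullity $j-1$ and gives $h(r)\ge g(r)$.

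Choose one vector from each orbit of $Y$. We speak of the circuits, coloops, and series classes of $Y$ with reference to the matroid of these vectors. A coloop behaves like one of the $f_a$, so deleting it changes neither $f_\Phi$ nor admissibility.

\begin{proof}[Proof of Theorem~\ref{general}]
The first statement is Theorem~\ref{reduction}. For the second, note that a basis chosen from $Y$, together with its differences, forms a spanning clique of $Y-Y$. So by Lemma~\ref{support}, the circuits of an admissible $Y$ have size at most $\sigma+1$. A coloop-free admissible $Y$ of nullity $\nu$ therefore has at most $\nu(\sigma+1)$ orbits. For $\nu=0,1,2,\dots$, list these sets and search for twins. Deleting an orbit from a circuit lowers the nullity by one, so we may stop at the first $\nu$ for which no twin is found. Such a $\nu$ exists by the proof of Theorem~\ref{reduction}. Among the templates found, choose one whose polynomial is eventually greatest.
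\end{proof}

By Theorem~\ref{reduction} and \eqref{diff}, Theorem~\ref{main} will follow from this statement:
\begin{itemize}
\item[$(*)$] If $Y$ is coloop-free and has a twin, then $\nu\le j-1$. If $\nu=j-1$, then $Y$ has at most $g(d)$ directions.
\end{itemize}
The second part is automatic when $d\le2$, since $g(0)=0$, $g(1)=1$, and $g(2)=q+1$. In the rest of the paper, $Y$ has a twin.

\begin{lemma}\label{circuit}
Let $y_1,\dots,y_s$ be a circuit of $Y$, with dependencies $\sum c_iy_i=0$ and $\sum c_i'y_i'=0$. For $\gamma_i\in\Gamma\cup\{0\}$, we have $\sum\gamma_ic_i=0$ if and only if $\sum\gamma_i'c_i'=0$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_1\ne0$. For each $i>1$, take $y_i$ if $\gamma_i=0$, and take $\gamma_i^{-1}y_i-\gamma_1^{-1}y_1$ otherwise. These $s-1$ differences are dependent exactly when $\sum\gamma_ic_i=0$.
\end{proof}

\begin{lemma}\label{star}
Let $b_1,\dots,b_t\in U$ be independent, let $o\in U$, and put $A_i=\{x\in\F^\times:o+xb_i\in Y\}$. Suppose either that $o=0$ and every $A_i$ is nonempty, or that $\alpha=1$, $t\ge2$, and every $|A_i|\ge2$. Then
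\[
\sum_{i=1}^t(|A_i|-\alpha)\le q-1-\alpha.
\]
If equality holds, $o=0$, and $Y$ lies on the lines $\F b_i$, then $Y$ has at most $g(t)$ directions.
\end{lemma}

\begin{proof}
In the twin, the corresponding points lie on $t$ lines with independent directions. These lines have a common point $o'$. This is clear if $o=0$, and otherwise it holds because they are pairwise coplanar. None of the points in question equals $o'$, as collinearity is preserved. Write $(o+xb_i)'=o'+x'b_i'$, and let $B_i\subseteq\F^\times\times\F'^\times$ be the set of the resulting pairs $(x,x')$.

Let $x_i,z_i\in A_i$. For $t\ge2$, the differences $x_ib_i-z_{i+1}b_{i+1}$, with indices modulo $t$, are dependent exactly when $\prod x_i=\prod z_i$. So $\prod x_i=\prod z_i$ if and only if $\prod x_i'=\prod z_i'$, and this is also true for $t=1$. Hence, for any signs, the set $B=B_1^{\pm1}\cdots B_t^{\pm1}$ projects injectively to both factors. In particular $|B|\le q-1$, and the stabilizer of $B$ embeds in both multiplicative groups. That stabilizer has order at most $\alpha$, so Kneser's theorem~\cite{kneser} gives
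\[
q-1\ge|B|\ge\sum_i|A_i|-(t-1)\alpha,
\]
which is the first claim.

Suppose that equality holds. Applying Kneser's theorem with $B_iB_l^{-1}$ as a single factor gives $|A_iA_l^{-1}|\le|A_i|+|A_l|-\alpha$. So the number of directions is at most
\[
t+\sum_{i<l}\bigl(|A_i|+|A_l|-\alpha\bigr)=g(t).\qedhere
\]
\end{proof}

\begin{proposition}\label{large}
If $q>16j^8$, then $(*)$ holds.
\end{proposition}

\begin{proof}
We use a standard consequence of Weil's bound; see~\cite{bgw}. Given distinct $a_1,\dots,a_s\in\F$ and cosets $C_1,\dots,C_s$ of $\Gamma$, the number of $x$ with $x-a_i\in C_i$ for all $i$ differs from $q/j^s$ by at most $s\sqrt q$. So such an $x$ exists whenever $s\le4$.

Suppose that $Y$ has a circuit of size at least $3$. Scale its two dependencies so that their first three coefficients are $a,b,-1$ and $a',b',-1$. Define $\phi_1(a\gamma)=a'\gamma'$, $\phi_2(b\gamma)=b'\gamma'$, and $\phi_3(\gamma)=\gamma'$. By Lemma~\ref{circuit},
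\[
\phi_1(u)+\phi_2(v)=\phi_3(u+v)\quad\text{whenever }u\in a\Gamma,\ v\in b\Gamma,\ u+v\in\Gamma.
\]

Let $x\ne0$, and let $u_1\ne u_2$ satisfy $u_i,u_i+x\in a\Gamma$. The elements $0,-x,u_1,u_2$ are distinct, so there is $w$ with $w,w+x\in\Gamma$ and $w-u_1,w-u_2\in b\Gamma$. Then
\[
\phi_1(u_i+x)-\phi_1(u_i)=\phi_3(w+x)-\phi_3(w)\qquad(i=1,2).
\]
Thus $\theta(x)=\phi_1(u+x)-\phi_1(u)$ does not depend on the choice of $u$ with $u,u+x\in a\Gamma$, and such a $u$ exists for every $x\in\F$. Choosing $u$ with $u,u+x,u+x+y\in a\Gamma$ shows that $\theta:\F\to\F'$ is additive. It is injective because $\phi_1$ is. This is impossible, since the characteristics differ.

So every circuit has size $2$, and $Y$ lies on $d$ independent lines through $0$. For these lines $\sum(|A_i|-\alpha)=\alpha\nu$, and Lemma~\ref{star} gives $(*)$.
\end{proof}

\section{Fields of Order Four and Five}\label{small}

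By Theorem~\ref{gnw}, we may assume that $j>1$. This leaves $q\in\{4,5\}$ with $\alpha=1$, and $q=5$ with $\alpha=2$.

We use two elementary tools. First, deleting a series class from a coloop-free matroid of nullity $\nu$ leaves a coloop-free matroid of nullity $\nu-1$. If the matroid is connected and $\nu\ge2$, there are at least $\nu+1$ series classes. For $\nu=2$, their complements are the circuits.

Second, let $L$ be an affine line containing at least two points of $Y$, and let $y,z\in Y-L$ lie in a plane with $L$. Define $\pi_{yz}:L\to L$ by requiring $\pi_{yz}(x)-z$ to be parallel to $x-y$. This is an affine map. Its multiplier is the ratio of the heights of $z$ and $y$ above $L$, which is $1$ exactly when $y-z$ is parallel to $L$. The corresponding map for the twin sends $x'$ to $\pi_{yz}(x)'$ whenever $x$ and $\pi_{yz}(x)$ lie in $Y$.

\subsection*{The case $\alpha=1$}
Here exactly one of the two fields has characteristic $2$. We may translate $Y$ freely, so we regard it as an affine point set. In this case, circuits, coloops, and series classes will refer to its affine matroid, which also has nullity $\nu$. Let $\omega$ generate $\GF(4)^\times$.

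\begin{lemma}\label{affine}
Up to order and scaling, the coefficients of a circuit of $Y$ are
\[
\begin{array}{ll}
(1,\omega,\omega^2)\text{ or }(1,1,\omega,\omega)&\text{if }q=4,\\
(1,1,3),\ (1,1,1,2),\ (1,4,2,3),\text{ or }(1,1,1,1,1)&\text{if }q=5.
\end{array}
\]
In particular, $Y$ has no \emph{parallelogram}, that is, four noncollinear points with $y_1-y_2=y_3-y_4$. Moreover, no two circuits of $Y$ are skew.
\end{lemma}

\begin{proof}
By Lemma~\ref{circuit}, the coefficients have the same zero-sum subsets over both fields. The field of characteristic $2$ shows that these subsets are closed under symmetric difference. The other field then shows that they are closed under intersection. So they are the unions of disjoint minimal zero-sum sets, which we call atoms.

The sums of the nonempty proper subsets of an atom form a set closed under negation, and different atoms give disjoint sets. Over $\GF(4)$, the atoms are $(x,x)$ and $(1,\omega,\omega^2)$. Over $\GF(5)$, they are the multiples of $(1,4)$, $(1,1,3)$, $(1,1,1,2)$, and $(1,1,1,1,1)$. An atom of size at least $3$ produces every nonzero sum, so it must be the only atom. Three atoms of size $2$ are impossible over $\GF(5)$, and over $\GF(4)$ they would have a zero-sum transversal. This gives the list.

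Contracting the difference of two points of a circuit adds their coefficients. So two skew circuits reduce to skew collinear triples $y_1,y_2,y_3$ and $z_1,z_2,z_3$ with the same coefficient vector $c$. For a permutation $\tau$, the differences $y_i-z_{\tau(i)}$ are dependent exactly when $\tau$ fixes $c$ up to a scalar. Hence the twin's coefficient vector $c'$ is fixed up to a scalar by the same permutations as $c$.

If $q=4$, these are the cyclic permutations. Then $c'$ is a multiple of $(1,\zeta,\zeta^2)$ with $\zeta^3=1$. Since $\alpha=1$, we have $\zeta=1$, and $c'$ is fixed by all permutations, a contradiction. If $q=5$, a transposition fixes $c$. Then $c'=(x,x,-2x)$, which has a zero entry since $\F'$ has characteristic $2$.
\end{proof}

A \emph{tripod} consists of six points, two on each of three lines with independent directions through a point $o$. We call $o$ its \emph{centre}; it is not one of the six points.

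\begin{lemma}\label{two}
If $Y$ is coloop-free of nullity $2$, then either $|Y|\le5$, or $q=5$ and $Y$ is a tripod.
\end{lemma}

\begin{proof}
Suppose that $|Y|\ge6$. By Lemma~\ref{affine}, there are at least three series classes.

Assume first that $Y$ has a circuit $y_1,\dots,y_5$. Then $q=5$, $\sum y_i=0$, and $|Y|\le7$. The series classes inside this circuit are the level sets of a second dependency. A class of size $1$ would force $|Y|=6$ and give another $5$-circuit. The other four $y_i$ would then be in series, leaving a $2$-circuit. So we may take the classes to be $\{y_1,y_2,y_3\}$ and $\{y_4,y_5\}$.

If $|Y|=7$, then $y_1+y_2+y_3+y_6+y_7=0$, so $y_4+y_5=y_6+y_7$ is a parallelogram. If $|Y|=6$, then $y_4+y_5+3y_6=0$. Contracting $y_1-y_4$ then leaves a circuit with dependency $y_2+y_3-y_5-y_6=0$. Both cases contradict Lemma~\ref{affine}.

So all circuits have size at most $4$, and $Y$ consists of three series pairs $\{y_1,y_2\}$, $\{y_3,y_4\}$, $\{y_5,y_6\}$ in $3$-space. Their lines are pairwise coplanar, so they are concurrent or parallel. If they are concurrent, $Y$ is a tripod, and Lemma~\ref{star} gives $q=5$.

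If they are parallel, the three differences are multiples of one vector. No two are equal up to sign, as there is no parallelogram. So $q=4$ and the three differences sum to zero. Contracting $y_1-y_3$ makes $y_2,y_4,y_5,y_6$ a parallelogram, a contradiction.
\end{proof}

\begin{lemma}\label{plane}
No plane contains $q+2$ points of $Y$.
\end{lemma}

\begin{proof}
Suppose that $Y$ consists of $q+2$ coplanar points. Pairs on distinct parallel lines cannot have the same difference up to sign. A collinear triple realizes every nonzero difference in its direction.

Suppose first that a line $L$ contains at least four points of $Y$. Then the points of $Y-L$ have distinct heights. If $L\subseteq Y$, let $y,z$ be the other two points. Otherwise $q=5$ and $|Y-L|=3$, and we choose $y,z$ with opposite heights. In either case $\pi_{yz}$ has a cycle inside $Y\cap L$, of length $3$ if $q=4$, and of length $2$ or $4$ if $q=5$. So the multiplier $\zeta\ne1$ of the twin map satisfies $\zeta^{q-1}=1$, contradicting $\alpha=1$.

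Thus no four points are collinear, and each direction accounts for at most three pairs. If $q=5$, this gives at most $18$ of the $21$ pairs. So $q=4$, and each of the five directions accounts for exactly three pairs, which form a collinear triple or a perfect matching. If $\mu$ directions give matchings, then every point lies in $(5-\mu)/2$ triples. So $\mu\in\{1,3,5\}$.

If $\mu=1$, then $Y$ is the vertex set of a complete quadrilateral with parallel diagonals. The twin, together with one point at infinity, is then a Fano plane over $\F'$, which is impossible. If $\mu=3$, then $Y$ consists of two disjoint triples on nonparallel lines, contrary to Lemma~\ref{star}.

If $\mu=5$, the matchings form the unique $1$-factorization of $K_6$. So we can label the points $0$ and $y_i$, for $i\in\mathbb Z_5$, with $y_i$ parallel to $y_{i+1}-y_{i-1}$. In the twin, $\det(y_i',y_{i+1}')=-\det(y_{i-1}',y_i')\ne0$ for every $i$. Going around the $5$-cycle gives $2=0$ in $\F'$, a contradiction.
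\end{proof}

\begin{proposition}\label{alphaone}
If $q\in\{4,5\}$ and $\alpha=1$, then $(*)$ holds.
\end{proposition}

\begin{proof}
Let $Y$ be coloop-free with $n$ points. By Lemma~\ref{affine}, it is connected, and its dimension is $n-1-\nu$. It suffices to consider $\nu\in\{q-2,q-1\}$.

Let $q=4$. If $\nu=2$, then $Y$ lies in a plane by Lemma~\ref{two}, as required. If $\nu=3$, then each of at least four series classes has size at least $n-5$. So $n\le6$. Five points cannot be collinear, and six coplanar points are excluded by Lemma~\ref{plane}.

Let $q=5$ and $\nu=3$. We claim that either $n\le6$, or $Y$ is a tripod together with its centre. Each series class has size at least $n-6$, so $n\le8$. If $n=8$, there are four series pairs, any three of which form a tripod. They lie on four concurrent lines with independent directions, contrary to Lemma~\ref{star}.

Suppose that $n=7$. Some series class is a singleton. For every such class $\{y\}$, the set $Y-y$ is a tripod, so each line through $y$ in the dual matroid has exactly two other elements. The singleton classes therefore form a Steiner triple system, and every other class is one of the three pairs of the tripod $Y-y$. There is no such system on five points, and on seven points the dual matroid would be the Fano plane. So at least two of the pairs are series classes. Their complements are coplanar, so $y$ lies on one of the three lines of the tripod. By Lemma~\ref{star}, $y$ is the centre. This proves the claim, and Lemma~\ref{star} bounds the number of directions by $g(3)$.

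Finally, let $q=5$ and $\nu=4$. Each of at least five series classes has size at least $n-7$, so $n\le8$. Six points cannot be collinear, and Lemma~\ref{plane} excludes $n=7$. So $n=8$, and for some $y$ the set $Y-y$ is a tripod together with its centre $o$. Then $Y-o$ is a coloop-free set of seven points and nullity $3$. The preceding paragraph shows that $y$ is the centre of the tripod, so $y=o$, a contradiction.
\end{proof}

\subsection*{The case $\alpha=2$}
We return to the linear matroid of the orbits $\pm y_1,\dots,\pm y_m$. Contracting $y_i$ removes its coefficient from a circuit, and contracting $y_i-y_l$ adds two coefficients.

\begin{proposition}\label{alphatwo}
If $q=5$ and $\alpha=2$, then $(*)$ holds.
\end{proposition}

\begin{proof}
Suppose that $Y$ is a single circuit with $m\ge4$. After changing signs, its coefficients are $1$ or $2$. If $m=4$ and they are equal, then there are at most $16-3=g(3)$ directions. Otherwise we can contract to a circuit with coefficients proportional, up to signs, to $(1,1,1,2)$ or $(1,1,2,2)$. By Lemma~\ref{circuit}, the twin has proportional integer coefficients, and the relation $1+1+1+2=0$ or $1+2+2=0$ gives $5=0$ in $\F'$. This settles $\nu=1$.

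Now suppose that $\nu=2$, with $m$ as small as possible. A line contains only two orbits, so $m\ge4$. Suppose that $m\ge5$. Two skew circuits could each be contracted to two orbits on a line, so $Y$ is connected.

By minimality, contracting any $y_i$ must kill another orbit or identify two orbits. So $y_i$ lies in a $2$-circuit, or in a $3$-circuit whose other two coefficients are equal up to sign. Hence two series classes have size at least $m-3$, which forces $m=5$. After changing signs, $y_1+y_2=y_5=y_3+y_4$. Contracting $y_1-y_2$ leaves four orbits in a plane, contrary to minimality. Thus $m=4$ and $d=2$.

Suppose that two orbits lie on a line $L$, so that $L\subseteq Y$. Choose $y$ and $z$ from the other two orbits so that $\pi_{yz}$ has multiplier $1$ or $2$. The twin map is then a translation of order $5$, or an affine map of order $4$. The first forces characteristic $5$, and the second forces $\alpha=4$.

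So the $y_i$ are pairwise independent. Colour each edge $il$ of $K_4$ red or blue according to the class of $\det(y_i,y_l)$ in $\F^\times/\{\pm1\}$. The determinants on a triangle are the coefficients of a circuit. By Lemma~\ref{circuit}, two adjacent edges have the same colour exactly when their twin determinants agree up to sign. Also, in a two-coloured triangle, the twin determinant of the odd edge is $\pm2$ times each of the others. In particular, if such a triangle exists, $\F'$ does not have characteristic $3$.

If one triangle had exactly one blue edge and another had exactly one red edge, we would obtain $4=\pm1$ in $\F'$, which is impossible. So we may assume that the blue edges form disjoint cliques and that some edge is red. The three terms of the Pl\"ucker relation cannot all be equal up to sign. This excludes the cases in which the blue edges form the empty set, a perfect matching, or a triangle. So there is a single blue edge, say $34$.

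After changing signs, $y_3=y_1+y_2$ and $y_4=y_1-y_2$, and by Lemma~\ref{circuit} the same holds in the twin. The differences $y_1+y_3=2y_1+y_2$ and $y_4-y_2=y_1-2y_2$ are parallel over $\GF(5)$. So $5=0$ in $\F'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
The case $j=1$ is Theorem~\ref{gnw}. In the remaining cases, Propositions~\ref{large}, \ref{alphaone}, and~\ref{alphatwo} establish $(*)$, so $h(r)\le g(r)$ for large $r$ by Theorem~\ref{reduction} and Lemma~\ref{twin}. The template $Y=\F$ gives equality. The corollary follows by taking $(q,\alpha)=(4,1)$, $(5,2)$, and $(5,1)$.
\end{proof}

\end{document}
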